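\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hEins}{\widehat{\mathsf{Eins}}{}^{1,n}}
\newcommand{\Conf}{\mathrm{Conf}^\uparrow}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Spacetimes without lightlike lines]{Conformal transformations of spacetimes without lightlike lines}
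\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the conformal transformations of chronological spacetimes of dimension at least three that contain no lightlike lines. Each of them is escaping, lies in a compact group, or is essential and has a periodic point. This extends the classification obtained by Garc\'ia-Heveling and Zeghib in the absence of observer horizons, and requires neither global hyperbolicity nor any compactness. More generally, the conformal group of every strongly causal spacetime acts properly away from the lightlike lines and the closure of the conformally flat region. As an application, a causal spacetime with essential conformal group and no future observer horizons eventually coincides with Einstein's static universe.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The time-orientation preserving conformal transformations of a spacetime $(M,g)$ form a group $\Conf(M,g)$ of symmetries of its causal order. One may therefore expect global causality assumptions to restrict the dynamics of this group. We show that one weak assumption, the absence of lightlike lines, suffices to classify its elements. Throughout the paper, $\dim M=n+1\geq 3$.

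Garc\'ia-Heveling and Zeghib studied this problem for causal spacetimes satisfying the no observer horizons condition (NOH), which asks that $I^+(\gamma)=I^-(\gamma)=M$ for all inextendible causal curves $\gamma$. Such spacetimes have compact Cauchy surfaces. In \cite{GZ1}, they proved that the isometry group acts properly. In \cite[Thm.~1.1]{GZ2}, they proved that a conformal transformation either drives all points to the infinite future, or drives all points to the infinite past, or has only relatively compact orbits.

A \emph{lightlike line} is an inextendible achronal causal curve. The NOH forbids even half of such a curve, so excluding lightlike lines is a much weaker requirement. It holds if there are no horizons in just one time direction. It also holds for the product of a time axis with a paraboloid, and for every null geodesically complete spacetime satisfying the null convergence and null generic conditions \cite[Prop.~2]{Min}.

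Call a transformation, or a group of them, \emph{essential} if it preserves no metric conformal to $g$. Let $F\subset M$ be the open set of points with a conformally flat neighborhood. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a chronological spacetime without lightlike lines, and let $\phi\in\Conf(M,g)$. Exactly one of the following holds:
\begin{enumerate}
\item $\phi$ is \emph{escaping}: it generates an infinite discrete group that acts freely and properly on $M$.
\item $\phi$ is \emph{elliptic}: it lies in a compact subgroup of $\Conf(M,g)$.
\item $\phi$ is essential and has a periodic point.
\end{enumerate}
In cases (i) and (ii), $\phi$ is inessential. In case (iii), $F$ is non-empty, and for every $p\notin\overline F$ the sequence $\phi^k(p)$ leaves every compact set as $k\to\pm\infty$.
\end{theorem}

Thus the dichotomy ``all points escape or none does'' holds on every such spacetime with $F=\emptyset$, and in general it can only fail through case (iii). When $M$ has a compact Cauchy surface, case (i) splits into a future and a past alternative, and it forces the NOH (Corollary~\ref{cor:compact}). Under the NOH we recover \cite[Thm.~1.1]{GZ2} in dimension at least three (Remark~\ref{rem:recover}), with a description of the non-escaping elements.

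In fact, we need no assumption on lines or horizons if we restrict where we look. Let $L\subset M$ be the union of all lightlike lines. It is a closed invariant set.

\begin{theorem}\label{thm:general}
Let $(M,g)$ be any strongly causal spacetime.
\begin{enumerate}
\item $\Conf(M,g)$ acts properly on $M\setminus(L\cup\overline F)$.
\item Every $\phi\in\Conf(M,g)$ is elliptic, or generates a discrete group acting properly on $M\setminus L$, or is essential and has a periodic point.
\end{enumerate}
\end{theorem}

We make no claim about the dynamics on $L$. The examples in Section~\ref{sec:examples} show that $L$ cannot be ignored, that ``periodic'' cannot be replaced by ``fixed'', that in case (iii) the spacetime need not be conformally flat, and that Theorem~\ref{thm:main} is false in dimension two.

The last section concerns essentiality. By analogy with the theorem of Ferrand and Obata \cite{Fer,Oba}, it is conjectured in \cite[Conj.~1.3]{GZ2} that the Einstein static universe $\hEins=(\R\times\bS^n,-dt^2+g_{\bS^n})$ is the only causal NOH spacetime with essential conformal group. This is proved there for conformally flat spacetimes with finite fundamental group and an essential element. Our methods give a one-sided statement, which contains the conjecture for $n\geq2$.

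\begin{theorem}\label{thm:future}
Let $(M,g)$ be a causal spacetime without future observer horizons, and suppose that $\Conf(M,g)$ is essential. Then there is an invariant open set $E=I^+(E)$, containing a Cauchy surface of $M$, that is conformally diffeomorphic to a future set of $\hEins$. This identification embeds $\Conf(M,g)$ in $\Conf(\hEins)$. If the NOH holds, then $M$ is conformally diffeomorphic to $\hEins$.
\end{theorem}

Our proofs build on several earlier ideas. That a non-achronal null geodesic obstructs the degeneration of isometries is the key to \cite[Thm.~1.1]{GZ1}. For conformal maps, the affine parameter has to be replaced by the projective one. Markowitz \cite{Mar} used this parameter to define an invariant pseudodistance, whose non-degeneracy is a different sufficient condition for properness; see Chalumeau \cite{Cha}. Frances \cite{Fra} described how \emph{equicontinuous}, or stable, sequences of conformal maps degenerate, and showed that a constant limit forces conformal flatness in Lorentzian signature. Here we use the absence of lines to produce stable points for an arbitrary divergent sequence, and to obtain flatness also when the limit is not constant. Periodic points then come from a volume estimate for basins of attraction.

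\section{Preliminaries}

\subsection{Lorentzian geometry}

Spacetimes are smooth and connected, and null vectors are non-zero. We write $\ll$ and $\leq$ for the chronological and causal relations. A \emph{future ray} is a future-inextendible achronal causal curve. Lines and rays are null geodesics, up to parametrization. Since $\ll$ is open, a pointwise limit of achronal curves is achronal. In particular, $L$ is closed.

\begin{lemma}[{\cite[Lem.~2]{Min}, after Hawking}]\label{lem:strong}
A chronological spacetime without lightlike lines is strongly causal.
\end{lemma}

In a strongly causal spacetime, each point has a causally convex neighborhood inside a convex normal one. Null geodesic segments contained in it are achronal in $M$. We refer to this by saying that \emph{short null segments are achronal}.

A spacetime has \emph{no future observer horizons} (NFOH) if $I^-(\gamma)=M$ for all future-inextendible causal curves $\gamma$. The NOH consists of the NFOH and its time dual.

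\begin{lemma}[{\cite[Prop.~2.7 and its proof, Lem.~2.9]{GZ1}}]\label{lem:NFOH}
A causal spacetime satisfies the NFOH if and only if it has no future rays. In that case it is globally hyperbolic with compact Cauchy surfaces. Moreover, given a Cauchy temporal function $\tau$ and $s\in\R$, there is $t>s$ such that $x\ll y$ whenever $\tau(x)\leq s$ and $\tau(y)\geq t$.
\end{lemma}

Recall that a Cauchy temporal function gives a splitting $M=\R\times\Sigma$, with spacelike slices and timelike curves $\R\times\{x\}$.

\subsection{Group actions}

A sequence in the Lie group $\Conf(M,g)$ is \emph{divergent} if it has no convergent subsequence. A closed subgroup $H$ fails to act properly on an invariant open set $U$ exactly when there are a divergent sequence $\phi_k\in H$ and points $p_k\to p\in U$ with $\phi_k(p_k)\to q\in U$.

We use two standard facts. First, a cyclic subgroup of a Lie group is either relatively compact, or infinite and discrete \cite[Thm.~9.1]{HR}. Second, \emph{a closed subgroup $H$ acting properly on $M$ is inessential}. Indeed, properness provides a smooth function $\kappa\geq0$ that vanishes identically on no orbit, and whose support meets the saturation of each compact set in a compact set. Integrating $\phi^*(\kappa g)$ over $\phi\in H$ against a right Haar measure gives an invariant metric conformal to $g$.

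\subsection{Tractors and null geodesics}

We recall the standard tractor bundle $\cT\to M$ of the conformal structure \cite{BEG}. It carries a metric of signature $(2,n+1)$ and a metric connection $\nabla$. The choice of $g$ splits it as $\cT=\R X\oplus Z(TM)\oplus\R Y$. Here $X,Y$ are null sections with $\langle X,Y\rangle=1$, and $Z$ is an isometric embedding of $TM$ orthogonal to both. With $\mathsf S$ the Schouten tensor,
\begin{equation}\label{eq:conn}
\nabla_aX=Z(a),\qquad \nabla_aZ(b)=Z(\nabla^g_ab)-\mathsf S(a,b)X-g(a,b)Y.
\end{equation}
An open set is conformally flat if and only if $\nabla$ is flat on it. This is equivalent to the vanishing of the Weyl tensor if $n\geq3$, and of the Cotton tensor if $n=2$.

Let $\phi\in\Conf(M,g)$, and write $\phi^*g=f^{-2}g$ with $f>0$, $T=d\phi$ and $\omega=d\log f$. Then $\phi$ lifts naturally to an automorphism $\phi_*$ of $\cT$, preserving the metric and the connection. It is given by
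\begin{equation}\label{eq:lift}
\begin{gathered}
f^{-1}\phi_*X=X,\qquad f^{-1}\phi_*Z(v)=Z(Tv)+\omega(v)X,\\
f^{-1}\phi_*Y=f^{-2}Y-Z(T\omega^\sharp)-\tfrac12 g(\omega^\sharp,\omega^\sharp)X.
\end{gathered}
\end{equation}
We measure sizes with a complete Riemannian metric on $M$ and a Euclidean metric on $\cT$ for which $|X|=1$. For linear maps we use the Hilbert--Schmidt norm.

The conformal group preserves a parallelism of the Cartan bundle, that is, of the bundle of adapted frames of $\cT$. Hence it acts properly on that bundle (see \cite[Chap.~I, Thm.~3.2]{Kob}). This means the following.

\begin{lemma}\label{lem:Cartan}
If $(\phi_k)$ is divergent, and $p_k$ and $\phi_k(p_k)$ converge, then $\|\phi_{k*}|_{\cT_{p_k}}\|\to\infty$.
\end{lemma}

Let $v$ be a future null vector at $x$, and set $\Pi_v=\R X\oplus\R Z(v)$. Every totally isotropic plane in $\cT_x$ containing $X$ has this form. Along the geodesic $\gamma$ with initial velocity $v$, \eqref{eq:conn} gives $\nabla_{\dot\gamma}\nabla_{\dot\gamma}X=-\mathsf S(\dot\gamma,\dot\gamma)X$. So the plane $\Pi_{\dot\gamma}$ is parallel, and $X$ turns inside it with non-zero angular velocity. We use the angle as a parameter. This gives an open interval $I_v\ni0$ and a parametrization $\gamma_v\colon I_v\to M$ of the inextendible geodesic, with $\dot\gamma_v(0)=v$, such that
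\begin{equation}\label{eq:angle}
P_v^\theta\bigl(\cos\theta\,X+\sin\theta\,Z(v)\bigr)\in\R_{>0}X.
\end{equation}
Here $P^\theta_v$ denotes parallel transport from $x$ to $\gamma_v(\theta)$. The set of pairs $(v,\theta)$ with $\theta\in I_v$ is open, and both $\gamma_v(\theta)$ and $P_v^\theta$ are smooth on it.

By \eqref{eq:lift} and \eqref{eq:angle}, a conformal transformation acts on these curves by
\begin{equation}\label{eq:m}
\phi\circ\gamma_v=\gamma_{v'}\circ m,\qquad v'=Tv/|Tv|,
\end{equation}
where $m\colon\R\to\R$ is the continuous function with $m(0)=0$ and
\begin{equation}\label{eq:mformula}
\bigl(\cos\theta+\omega(v)\sin\theta,\ |Tv|\sin\theta\bigr)\in\R_{>0}\bigl(\cos m(\theta),\sin m(\theta)\bigr).
\end{equation}
It is increasing, and satisfies $m(\theta+\pi)=m(\theta)+\pi$ and $m(I_v)=I_{v'}$.

Finally, let $W$ be the Weyl tensor. For null $v$, the map $e\mapsto W(e,v)v$ induces a self-adjoint endomorphism $W_v$ of the Euclidean space $v^\perp/\R v$. Set
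\[
w(v)=(\operatorname{tr}W_v^2)^{1/4},\qquad w(0)=0.
\]
This function is continuous, conformally invariant, and positively homogeneous of degree one. A Lorentzian curvature tensor that vanishes on all degenerate planes has constant sectional curvature \cite{DN}. Since $W$ is trace-free, it follows that $W_x=0$ if and only if $w$ vanishes on the null cone at $x$.

\section{Divergent sequences of conformal transformations}

In this section, $(M,g)$ is strongly causal and $(\phi_k)$ is a divergent sequence in $\Conf(M,g)$, with associated $f_k,T_k,\omega_k$. We pass to subsequences without changing notation. The goal is Theorem~\ref{thm:related}, which contains the first part of Theorem~\ref{thm:general}.

\subsection{Limits and stability}

\begin{definition}
A \emph{limit} of $(\phi_k)$ is a triple $(p,q,B)$, with $B\colon\cT_p\to\cT_q$ linear and non-zero, such that along a subsequence there are $p_k\to p$ and $\lambda_k>0$ with
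\[
\phi_k(p_k)\to q,\qquad \lambda_k\,\phi_{k*}|_{\cT_{p_k}}\to B.
\]
The limit is \emph{stable} if $BX_p\neq0$.
\end{definition}

Whenever $p_k\to p$ and $\phi_k(p_k)\to q$, there is a limit $(p,q,B)$. The inverse of $\phi_{k*}$ is its adjoint for the tractor metric, so $(q,p,B^*)$ is a limit of $(\phi_k^{-1})$. By Lemma~\ref{lem:Cartan}, $\lambda_k\to0$, and hence $B^*B=0$ and $BB^*=0$. Thus $\im B$ and $\im B^*$ are totally isotropic, and $B$ has rank one or two. Note also that $\ker B=(\im B^*)^\perp$ and $BX_p\in\R X_q$.

If $X_q\in\im B$, as is the case for stable limits, we define the \emph{attractor} of the limit. In rank one, it is the point $q$. In rank two, $\im B=\Pi_e$ for a null vector $e$ at $q$, and the attractor is the unparametrized geodesic $\gamma_e$.

For a stable limit, we always normalize by $\lambda_k=1/f_k(p_k)$. Then $f_k(p_k)\to\infty$. By \eqref{eq:lift}, $T_k$ and $\omega_k$ converge at $p_k$ to some $T$ and $\omega$, and
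\begin{equation}\label{eq:image}
\im B=\R X_q\oplus Z(\im T).
\end{equation}
In particular, $T$ has rank at most one.

Put $u_k=\|\phi_{k*}\|/f_k\geq1$, so that a limit is stable exactly when $u_k(p_k)$ is bounded. At points that lie, together with their $\phi_k$-images, in a given compact set, \eqref{eq:lift} and $f_k^{-2}g=g(T_k\cdot,T_k\cdot)$ give
\begin{equation}\label{eq:u}
|T_k|+|\omega_k|\leq c\,u_k,\qquad u_k\leq c\,(1+|T_k|+|\omega_k|)^2.
\end{equation}
Here and below, $c$ is independent of $k$. The next lemma is a version of \cite[Thm.~1.1]{Fra}.

\begin{lemma}\label{lem:open}
For a stable limit $(p,q,B)$, one can take $p_k=p$. Every point near $p$ is the first entry of a stable limit.
\end{lemma}

\begin{proof}
Consider points at distance at most one from $p$ whose images are at distance at most one from $q$. Because $\phi_{k*}$ preserves $\nabla$, at such points $|d\log\|\phi_{k*}\||\leq c(1+|T_k|)$. By \eqref{eq:u}, after enlarging $c$, we get $|d\log u_k|\leq cu_k$, that is, $|d(1/u_k)|\leq c$.

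Let $u_k(p_k)\leq u_0$, and follow a curve of length at most $r$ from $p_k$. As long as its image stays within distance one of $q$, we have $1/u_k\geq1/u_0-cr$. For small $r$, this gives $u_k\leq2u_0$, and the image has length at most $2cu_0r<1/2$. So for large $k$ the image never reaches distance one from $q$. Hence, on a fixed ball around $p$, the functions $u_k$ are uniformly bounded, and the maps $\phi_k$ are uniformly Lipschitz with values in a compact set. This proves the second claim. The first follows by parallel transport along a shortest curve from $p_k$ to $p$, since the lengths of this curve and of its image tend to zero.
\end{proof}

\subsection{Behavior along a null geodesic}

Fix a limit $(p,q,B)$ and a future null vector $v$ at $p$, and choose null vectors $v_k\to v$ at $p_k$. By \eqref{eq:m}, $\phi_k\circ\gamma_{v_k}=\gamma_{v_k'}\circ m_k$. We may assume that $v'_k$ converges to a null vector $v'$ at $q$. We may also assume that $(a_k,b_k)=(\omega_k(v_k),|T_kv_k|)$ behaves in one of the following three ways. The stated convergence of $m_k$ is read off from \eqref{eq:mformula}.
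\begin{itemize}
\item \emph{Regular}: $(a_k,b_k)\to(a,b)$ with $b>0$. Then $m_k$ converges to an increasing diffeomorphism $m$.
\item \emph{Contracting}: $(a_k,b_k)\to(a,0)$. Then $m_k\to0$ on $(\alpha-\pi,\alpha)$, where $\alpha\in(0,\pi)$ and $\cot\alpha=-a$.
\item \emph{Expanding}: $(a_k,b_k)$ tends to infinity in the direction $(\cos\beta,\sin\beta)$, with $\beta\in[0,\pi]$. Then $m_k\to\beta$ on $(0,\pi)$ and $m_k\to\beta-\pi$ on $(-\pi,0)$. Consequently, $m_k^{-1}\to0$ on $(\beta-\pi,\beta)$.
\end{itemize}
In the last two cases, the graphs of $m_k$ converge to a staircase through the origin, whose horizontal and vertical steps all have length $\pi$.

\begin{lemma}\label{lem:slide}
With this notation, the following hold.
\begin{enumerate}
\item If $\theta_k\to\theta\in I_v$ and $m_k(\theta_k)\to\theta'\in I_{v'}$, then $\bigl(\gamma_v(\theta),\gamma_{v'}(\theta'),P_{v'}^{\theta'}B(P_v^\theta)^{-1}\bigr)$ is a limit of $(\phi_k)$.
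\item If $m_k$ converges on an open interval $J$ to a constant $\theta'\in I_{v'}$, then $\gamma_v$ is achronal on $J\cap I_v$, and $w(\dot\gamma_v)=0$ there.
\end{enumerate}
The same holds for $(\phi_k^{-1})$ and $m_k^{-1}$, with $v$ and $v'$ exchanged.
\end{lemma}

\begin{proof}
Part (i) holds because $\phi_{k*}$ commutes with parallel transport. For (ii), let $J'\subset J\cap I_v$ be a compact interval. The segments $\phi_k(\gamma_{v_k}(J'))$ shrink to the point $\gamma_{v'}(\theta')$, so they are achronal for large $k$. Hence so are the segments $\gamma_{v_k}(J')$, and so is their limit $\gamma_v(J')$. Moreover,
\[
\int_{J'}w(\dot\gamma_{v})=\lim_{k\to\infty}\int_{J'}w(\dot\gamma_{v_k})=\lim_{k\to\infty}\int_{m_k(J')}w(\dot\gamma_{v'_k})=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:directions}
Let $(p,q,B)$ be a limit.
\begin{enumerate}
\item If it is stable, there is a contracting vector $v$. In rank two, we can choose $v$ so that $\cos\alpha\,X+\sin\alpha\,Z(v)$ spans $\im B^*\cap X_p^\perp$.
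\item If it is not stable, there is an expanding vector. Moreover, every future null $v$ with $BZ(v)\neq0$ is expanding, and $BZ(v)\in\R_{>0}(\cos\beta\,X+\sin\beta\,Z(v'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In rank one, $T=0$, so every $v$ is contracting. In rank two, $X_p$ is not orthogonal to $\im B^*$, because $BX_p\neq0$. So $\im B^*\cap X_p^\perp$ is an isotropic line different from $\R X_p$. It is spanned by $Z(v)+sX$ for some future null $v$ and some $s\in\R$. As $BB^*=0$, \eqref{eq:lift} gives $Tv=0$ and $s=-\omega(v)=\cot\alpha$.

(ii) We have $u_k(p_k)\to\infty$, so $|T_k|+|\omega_k|\to\infty$ at $p_k$ by \eqref{eq:u}. In a local frame of future null vector fields, one field is therefore expanding along a subsequence. For the second claim, note that $\lambda_kf_k(p_k)\to0$, while $\lambda_kf_k(p_k)(a_kX+b_kZ(v_k'))\to BZ(v)$.
\end{proof}

\subsection{Conformal flatness}

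For rank one, the next proposition is essentially contained in \cite[Thm.~1.3]{Fra}. In rank two, the assumption $p\notin L$ is needed, as the homotheties of plane waves show.

\begin{proposition}\label{prop:flat}
If $(p,q,B)$ is a stable limit and $p\notin L$, then $p\in F$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:open} and closedness of $L$, all points near $p$ satisfy the same hypothesis. So it suffices to show that the conformal curvature vanishes at $p$. Take $p_k=p$.

If $n=2$, the Cotton tensor $C$ is a conformally invariant $(0,3)$-tensor, so $C_p=T^*C_q$. This vanishes, because $T$ has rank at most one and $C$ is skew in two arguments.

Let $n\geq3$. For all null $v$ at $p$, we have $w(v)=\lim w(T_kv)=w(Tv)$. If $B$ has rank one, then $T=0$ and we are done. Suppose that $B$ has rank two. It is enough to prove that $w$ vanishes at $q$.

Take the contracting vector $v$ of Lemma~\ref{lem:directions}(i). By Lemma~\ref{lem:slide}(ii), $\gamma_v$ is achronal on $(\alpha-\pi,\alpha)\cap I_v$. It is not a line, so $I_v$ contains some $\theta\in\{\alpha-\pi,\alpha\}$. A diagonal argument gives $\theta_k\to\theta$ with $m_k(\theta_k)\to0$. Put $x=\gamma_v(\theta)$. By Lemma~\ref{lem:slide}(i), $(x,q,B(P_v^\theta)^{-1})$ is a limit of $(\phi_k)$. Hence $(q,x,B')$, with $B'=P_v^\theta B^*$, is a limit of $(\phi_k^{-1})$. It is not stable, since $X_q\in\im B$ and $B^*B=0$.

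From $BX_p=X_q$ we get $B^*(X_q^\perp)\subset\im B^*\cap X_p^\perp$. By the choice of $v$ and by \eqref{eq:angle}, it follows that $B'(X_q^\perp)\subset\R X_x$. Having rank two, $B'$ does not vanish on the hyperplane $X_q^\perp$. Thus $e\mapsto B'Z(e)$ is a non-zero linear map $T_qM\to\R X_x$.

Let $e$ be a future null vector outside its kernel. By Lemma~\ref{lem:directions}(ii), $e$ is expanding for $(q,x,B')$, with $\beta\in\{0,\pi\}$. So the corresponding functions $m_k$ tend to $0$ on $(0,\pi)$ or on $(-\pi,0)$. Lemma~\ref{lem:slide}(ii) and continuity give $w(e)=0$. Such vectors $e$ are dense in the future null cone, so $w$ vanishes at $q$.
\end{proof}

We now show that, away from $L$, stable limits are always available.

\begin{proposition}\label{prop:stable}
Let $(p,q,B)$ be a limit of $(\phi_k)$ with $p,q\notin L$.
\begin{enumerate}
\item If $B$ does not vanish on $X_p^\perp$, then $(\phi_k)$ has stable limits $(x,y,B')$ with $x$ arbitrarily close to $p$ and $\operatorname{rank}B'=\operatorname{rank}B$. If $X_q\in\im B$, they can be chosen to have the same attractor as $(p,q,B)$.
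\item If $B$ vanishes on $X_p^\perp$, then $(\phi_k^{-1})$ has a stable limit $(x,p,B')$ of rank one with $x\notin L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume $BX_p=0$. Then $BZ(v)\neq0$ for some future null $v$, which is expanding by Lemma~\ref{lem:directions}(ii). Since $m_k^{-1}\to0$ on $(\beta-\pi,\beta)$, the geodesic $\gamma_{v'}$ is achronal on $(\beta-\pi,\beta)\cap I_{v'}$. It is not a line, so $I_{v'}$ contains some $\theta'\in\{\beta-\pi,\beta\}$. If $\beta\in\{0,\pi\}$, we choose $\theta'=0$.

For all small $\theta\neq0$ of the appropriate sign, $m_k(\theta)\to\theta'$. Lemma~\ref{lem:slide}(i) gives a limit $(\gamma_v(\theta),\gamma_{v'}(\theta'),B')$ of the same rank as $B$. It is stable, because $B'X$ is a positive multiple of $\sin\theta\,P_{v'}^{\theta'}BZ(v)$.

Suppose that $X_q\in\im B$. If $\theta'=0$, then $\im B'=\im B$ and the attractors agree. Otherwise $0<\beta<\pi$, so $X_q$ and $BZ(v)$ span $\Pi_{v'}$. Then $\im B=\Pi_{v'}$, and both attractors equal $\gamma_{v'}$.

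(ii) Here $\im B^*=\R X_p$, so the attractor of $(q,p,B^*)$ is the point $p$. If $B^*$ does not vanish on $X_q^\perp$, we apply (i) to this limit of $(\phi_k^{-1})$.

Otherwise $\im B=\R X_q$. The limit $(p,q,B)$ is not stable, so it has an expanding vector $v$. Choose a small $\theta'\neq0$ in $(\beta-\pi,\beta)$ with $q'=\gamma_{v'}(\theta')\notin L$. As $m_k^{-1}(\theta')\to0$, the triple $(p,q',P_{v'}^{\theta'}B)$ is a limit. Its linear map still vanishes on $X_p^\perp$, but by \eqref{eq:angle} its image is not $\R X_{q'}$. We are back in the previous case.
\end{proof}

\begin{theorem}\label{thm:related}
Suppose that $p_k\to p$ and $\phi_k(p_k)\to q$, with $p,q\notin L$. Then $p,q\in\overline F$, and no metric conformal to $g$ is preserved by all $\phi_k$.
\end{theorem}

\begin{proof}
Choose a limit $(p,q,B)$. In case (i) of Proposition~\ref{prop:stable}, Proposition~\ref{prop:flat} gives points of $F$ arbitrarily close to $p$. In case (ii), it gives $x\in F$ with $\phi_k^{-1}(x)\to p$, and $F$ is invariant. Thus $p\in\overline F$, and by symmetry $q\in\overline F$.

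In both cases, one of the sequences $(\phi_k^{\pm1})$ has a stable limit, along which its conformal factors $f_k$ tend to infinity. If it preserved $\Omega g$, then $f_k^2=(\Omega\circ\phi_k^{\pm1})/\Omega$ would be bounded there.
\end{proof}

\section{Escaping transformations and periodic points}

This section proves Theorem~\ref{thm:general}(ii) and Theorem~\ref{thm:main}. We continue to assume that $M$ is strongly causal.

Let $(\psi_k)$ be a divergent sequence, with conformal factors $f_k$, and let $\Lambda$ be a point or an inextendible null geodesic. The \emph{basin} $U(\Lambda)$ is the set of $z\in M$ such that the entire sequences $\psi_k(z)$ and $f_k(z)^{-1}\psi_{k*}|_{\cT_z}$ converge, and the resulting stable limit has attractor $\Lambda$. Basins are pairwise disjoint Borel sets. We call $\Lambda$ \emph{admissible} if it is a point, or a null geodesic that is not a line.

\begin{lemma}\label{lem:half}
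Let $\Lambda$ be admissible, $z\in U(\Lambda)$, and $v$ a future null vector at $z$. Let $0<\varepsilon<\pi/2$ be such that $\gamma_v$ is defined and achronal on $[-\varepsilon,\varepsilon]$. Then $U(\Lambda)$ contains $\gamma_v([0,\varepsilon])$ or $\gamma_v([-\varepsilon,0])$.
\end{lemma}

\begin{proof}
Let $(z,y,B)$ be the stable limit at $z$, and take $v_k=v$. The pairs $(a_k,b_k)$ converge to $(\omega(v),|Tv|)$ along the entire sequence.

Suppose that $Tv=0$. Then $m_k\to0$ on $(\alpha-\pi,\alpha)$, an interval that contains $[0,\varepsilon]$ or $[-\varepsilon,0]$. For $\theta$ in that half, $\psi_k(\gamma_v(\theta))\to y$, and the maps $f_k(z)^{-1}\psi_{k*}$ at $\gamma_v(\theta)$ converge to $B(P_v^\theta)^{-1}$. This map has the same image as $B$. It sends $X$ to a positive multiple of $(\cos\theta+\omega(v)\sin\theta)X$, which is non-zero. Hence $\gamma_v(\theta)\in U(\Lambda)$.

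Suppose that $Tv\neq0$. Then $v_k'\to v'=Tv/|Tv|$ and $m_k\to m$, and $\Lambda=\gamma_{v'}$ by \eqref{eq:image}. Whenever $\theta\in I_v$ and $m(\theta)\in I_{v'}$, Lemma~\ref{lem:slide}(i) shows in the same way that $\gamma_v(\theta)\in U(\Lambda)$. So we are done if $I_{v'}$ contains $m(\varepsilon)$ or $m(-\varepsilon)$. If it contains neither, then every point of $\Lambda$ has the form $\lim\psi_k(\gamma_v(\theta))$ with $|\theta|<\varepsilon$. This makes $\Lambda$ achronal, a contradiction.
\end{proof}

\begin{lemma}\label{lem:finite}
Every $y\in M$ has a neighborhood that meets $U(\Lambda)$ for only finitely many admissible $\Lambda$.
\end{lemma}

\begin{proof}
Choose a frame $V_0,\dots,V_n$ of future null vector fields near $y$. For $z$ near $y$ and small $\theta_0,\dots,\theta_n$, set
\[
z_0=z,\qquad z_{i+1}=\gamma_{V_i(z_i)}(\theta_i),\qquad \Phi_z(\theta_0,\dots,\theta_n)=z_{n+1}.
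\]
The differential of $\Phi_y$ at $0$ is invertible. So there are $\varepsilon\in(0,\pi/2)$, $c>0$, a compact set $K$ and a neighborhood $N$ of $y$ with the following properties. For $z\in N$, the map $\Phi_z$ embeds the cube $[-\varepsilon,\varepsilon]^{n+1}$ in $K$ with Jacobian at least $c$. Moreover, all the segments $\gamma_{V_i(z_i)}([-\varepsilon,\varepsilon])$ are short, hence achronal.

Let $z\in N\cap U(\Lambda)$, with $\Lambda$ admissible. By Lemma~\ref{lem:half}, whenever $z_i\in U(\Lambda)$, the set of $\theta_i\in[-\varepsilon,\varepsilon]$ with $z_{i+1}\in U(\Lambda)$ has measure at least $\varepsilon$. By Fubini's theorem, $\Phi_z^{-1}(U(\Lambda))$ has measure at least $\varepsilon^{n+1}$. So $U(\Lambda)\cap K$ has volume at least $c\varepsilon^{n+1}$. The claim follows, since basins are disjoint and $K$ has finite volume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
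Part (i) follows from Theorem~\ref{thm:related}. For (ii), suppose that $\phi$ is not elliptic, so that $\langle\phi\rangle$ is infinite and discrete, and that $\langle\phi\rangle$ does not act properly on $M\setminus L$. Then there are distinct integers $n_k$ such that $\psi_k=\phi^{n_k}$ has a limit $(p,q,B)$ with $p,q\notin L$. By Theorem~\ref{thm:related}, $\phi$ is essential. It remains to find a periodic point. We are free to replace $(\psi_k)$ by $(\psi_k^{-1})$.

\textbf{Claim 1.} \textit{We may assume that $(\psi_k)$ has a stable limit $(x,y,B')$ with admissible attractor $\Lambda$.}

If $B$ has rank one, this follows from either case of Proposition~\ref{prop:stable}. Let $B$ have rank two. If $BX_p\neq0$, then $X_q\in\im B$. If $BX_p=0$, then the null vector $X_p$ is orthogonal to the maximal isotropic subspace $\im B^*$, so it lies in $\im B^*$. After inverting the sequence if necessary, we thus have $X_q\in\im B$. The attractor passes through $q\notin L$, so it is admissible. Since $B$ has rank two, Proposition~\ref{prop:stable}(i) applies and proves the claim.

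\textbf{Claim 2.} \textit{Some power $\chi=\phi^r$, with $r\neq0$, preserves $\Lambda$.}

By Lemma~\ref{lem:open}, we can pass to a subsequence for which $x\in U(\Lambda)$, and we now keep it fixed. Because $\phi$ commutes with every $\psi_k$, it satisfies $\phi(U(\Lambda'))=U(\phi(\Lambda'))$ for all $\Lambda'$. Hence $\psi_j(x)\in U(\psi_j(\Lambda))$ for all $j$, and each $\psi_j(\Lambda)$ is admissible. Since $\psi_j(x)\to y$, Lemma~\ref{lem:finite} gives $i\neq j$ with $\psi_i(\Lambda)=\psi_j(\Lambda)$. Take $r=n_i-n_j$.

\textbf{End of proof.} If $\Lambda$ is a point, it is periodic. Let $\Lambda$ be a null geodesic, and suppose that $\chi$ fixes none of its points. Then $\chi$ acts on its parameter interval as an increasing homeomorphism without fixed points, so the orbit of $y$ runs from one end of $\Lambda$ to the other. As $\Lambda$ is not achronal, $\chi^{-i}(y)\ll\chi^i(y)$ for some $i\in\Z$. Thus $y\ll\rho(y)$ for $\rho=\chi^{2i}=\phi^{2ir}$.

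Since $\psi_k(x)\to y$, for all large $k$ and $l$ we have
\begin{equation}\label{eq:chain}
\psi_l(x)\ll\rho(\psi_k(x)).
\end{equation}
Taking $l=k$ gives $x\ll\rho(x)$. Now choose large $k\neq l$ with $n_k\equiv n_l$ modulo $2ir$, ordered so that $\psi_l=\rho^j\psi_k$ with $j\geq1$. Then \eqref{eq:chain} gives $\rho^j(x)\ll\rho(x)$, whereas $x\ll\rho(x)$ gives $\rho(x)\leq\rho^j(x)$. This contradicts chronology. Hence $\chi$ has a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:strong}, Theorem~\ref{thm:general}(ii) applies with $L=\emptyset$. A proper action of $\Z$ is free, so one of (i)--(iii) holds. Cases (i) and (ii) exclude each other. In both, the closure of $\langle\phi\rangle$ acts properly, so $\phi$ is inessential and (iii) is excluded. In case (iii), $\langle\phi\rangle$ is infinite and discrete. By Theorem~\ref{thm:related}, a point whose orbit returns infinitely often to a compact set lies in $\overline F$. This applies to the periodic point, so $F\neq\emptyset$.
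\end{proof}

\begin{corollary}\label{cor:compact}
Let $(M,g)$ be globally hyperbolic, with compact Cauchy surfaces and without lightlike lines, and let $\phi$ be escaping. Then its action is cocompact. Up to replacing $\phi$ by $\phi^{-1}$, we have $\tau(\phi^k(p))\to+\infty$ as $k\to\infty$, for all $p\in M$ and all Cauchy time functions $\tau$. Moreover, $M$ satisfies the NOH.
\end{corollary}

\begin{proof}
Let $\Sigma$ be a Cauchy surface. By properness, there is $N>0$ such that $\psi=\phi^N$ maps $\Sigma$ off itself. Since $\Sigma$ is connected, we may assume that $\psi(\Sigma)\subset I^+(\Sigma)$. The Cauchy surfaces $\psi^j(\Sigma)$ are ordered in time and leave every compact set. So $\tau\to\pm\infty$ uniformly on them as $j\to\pm\infty$. The $\psi$-translates of the compact set $J^+(\Sigma)\cap J^-(\psi(\Sigma))$ therefore cover $M$, which proves the first two claims.

If $\gamma$ were a future ray, then $\psi^{-j}(\gamma)$ would cross $\Sigma$ for all large $j$, while $\tau$ would tend to $-\infty$ at its initial point. A subsequence would converge to a lightlike line. So there are no future rays, and likewise no past rays. Lemma~\ref{lem:NFOH} gives the NOH.
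\end{proof}

\section{Examples}\label{sec:examples}

The first two examples come from one flow on the Einstein static universe. Send $(t,x)\in\hEins$ to the null ray through $(\cos t,\sin t,x)\in\R^{2,n+1}$, and let $h$ be the last coordinate of $x$. The boosts
\[
(\cos t,h)\longmapsto(\cosh s\,\cos t+\sinh s\;h,\ \sinh s\,\cos t+\cosh s\;h),
\]
which fix the other coordinates, induce a conformal flow $\Psi_s$ on $\hEins$. It preserves the hypersurfaces $t\in\pi\Z$, and fixes each of their points with $h=\pm1$. At those points its differential is a non-trivial homothety. It also fixes the sphere $S=\{t=\pi/2,\ h=0\}$ pointwise.

\begin{example}[Mixed orbits, without conformal flatness]\label{ex:mixed}
Let $M=\{t>0\}\subset\hEins$ and $\phi=\Psi_1$. The region $D=\{0<t<\pi/2,\ |h|<\cos t\}$ is invariant. On it, $\Psi_s$ increases $\operatorname{artanh}(h/\cos t)$ by $s$, and $t\circ\Psi_s\to0$ locally uniformly as $s\to\pm\infty$. Hence, for a small closed ball $K\subset D$, the balls $\phi^k(K)$ are disjoint and locally finite in $M$.

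Modify the metric in the interior of $K$ so that the causal cones do not widen and the result is not conformally flat. To do so, first narrow the cones strictly on a smaller ball, and then perturb there. Transport the new conformal class to each $\phi^k(K)$ by $\phi^k$. This defines a smooth metric $g$ on $M$, up to a factor, for which $\phi$ is conformal.

Every $g$-causal curve is causal in $\hEins$, and nothing has changed on $\{t\geq\pi/2\}$. So $(M,g)$ is causal and satisfies the NFOH. The map $\phi$ has fixed points, while its orbits in $D$ leave every compact set. It therefore falls under case (iii) of Theorem~\ref{thm:main}. Thus the conclusion of \cite[Thm.~1.1]{GZ2} already fails under the NFOH, and in Theorem~\ref{thm:future} one cannot take $E=M$.
\end{example}

\begin{example}[Arbitrary periods]
For $N\geq2$, let
\[
M=\{(z,\zeta)\in\hEins\times(\C\setminus\{0\})\mid \zeta^N=t(z)-\pi/2+ih(z)\}.
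\]
This is a connected cyclic cover of $\hEins\setminus S$, and it is chronological for the lifted metric. A null geodesic of $\hEins$ meets $S$ at most once. So every inextendible null geodesic of $M$ has infinite $t$-length and contains conjugate points. Hence $M$ has no lightlike lines.

Lift the flow to $\tilde\Psi_s$, and let $\phi=\sigma\circ\tilde\Psi_1$, where $\sigma$ generates the deck group. It is not elliptic, since $\phi^N$ has a fixed point at which its differential is a non-trivial homothety. A point fixed by some $\Psi_k$, $k\neq0$, comes from an eigenvector of the boosts, so it is fixed by the whole flow. It follows that every periodic point of $\phi$ has period exactly $N$.
\end{example}

\begin{example}[Lightlike lines]
Let $M$ be the product of two-dimensional de Sitter spacetime and a flat torus of dimension $n-1$. It has compact Cauchy surfaces, $L=M$, and $F=\emptyset$ if $n\geq3$. Let $\phi$ be the product of a boost and a translation of infinite order. It has both bounded and unbounded orbits, and no periodic point. So none of the alternatives of Theorem~\ref{thm:main} holds.
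\end{example}

\begin{example}[Dimension two]
Take a smooth circle diffeomorphism with irrational rotation number that is not smoothly conjugate to a rotation \cite{Arn}. Apply its lift to both null coordinates $x\pm t$ of $\R\times\bS^1$. The resulting conformal map preserves $\{t=0\}$, is not elliptic, and has no periodic point.
\end{example}

\section{Essentiality}

\subsection{Spacetimes without lightlike lines}

The following corollary extends \cite[Prop.~5.3]{GZ2}, and, in dimension at least three, \cite[Thm.~1.1]{GZ1}.

\begin{corollary}
Let $(M,g)$ be chronological without lightlike lines. A closed subgroup of $\Conf(M,g)$ is inessential if and only if it acts properly on $M$. If $\Conf(M,g)$ is essential, then $F\neq\emptyset$. If in addition $g$ is real-analytic, then $(M,g)$ is conformally flat.
\end{corollary}

\begin{proof}
Proper actions are inessential. The converse and the second claim follow from Lemma~\ref{lem:strong} and Theorem~\ref{thm:related}. For analytic $g$, the Weyl or Cotton tensor vanishes everywhere once it vanishes on an open set.
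\end{proof}

\subsection{Spacetimes without future observer horizons}

\begin{lemma}\label{lem:bounded}
Let $(M,g)$ be causal with the NFOH, $\tau$ a Cauchy temporal function, and $(\phi_k)$ a sequence in $\Conf(M,g)$. If $\tau(\phi_k(x))$ is bounded above for one point $x$, then it is bounded above for every point.
\end{lemma}

\begin{proof}
Let $A$ be the set of points with this property. If $x\in A$ and $x'\notin I^+(x)$, then $\phi_k(x')\notin I^+(\phi_k(x))$ for all $k$, so $x'\in A$ by Lemma~\ref{lem:NFOH}. Given $z\in M$, pick $z'\neq z$ in the same level set of $\tau$. The causal relation is closed, so $z$ has a neighborhood $N$ that contains no point causally related to $z'$. If $N$ meets $A$, then $z'\in A$, and hence $N\subset A$. Thus $A$ is open and closed.
\end{proof}

\begin{remark}\label{rem:recover}
In cases (ii) and (iii) of Theorem~\ref{thm:main}, there is a relatively compact orbit. Under the NOH, Lemma~\ref{lem:bounded} and its time dual show that all orbits are then relatively compact. Together with Corollary~\ref{cor:compact}, this gives \cite[Thm.~1.1]{GZ2} for $n\geq2$.
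\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:future}]
By Lemma~\ref{lem:NFOH}, $L=\emptyset$. Since $\Conf(M,g)$ is essential, it acts non-properly. So there are a divergent sequence $(\phi_k)$ and points $p_k\to p$ with $\phi_k(p_k)\to q$. Let $E$ be the union of all sets $I^+(x)$ that are contained in $F$. It is an invariant open future set.

\textbf{Claim 1.} \textit{We have $I^+(p)\subset E$. Under the NOH, $E=M$.}

If $x\ll p$, then $\phi_k(x)\ll\phi_k(p_k)$ for large $k$. By Lemma~\ref{lem:bounded}, $\tau(\phi_k(x))$ is therefore bounded above for all $x\in M$. For $x\in I^+(p)$ it is also bounded below, so $\phi_k(x)$ has a convergent subsequence, and $x\in\overline F$ by Theorem~\ref{thm:related}. The conformal curvature thus vanishes on the open set $I^+(p)$, which gives $I^+(p)\subset F$. Under the NOH, the lower bound holds for all $x$ by time duality, so $F=M$. This proves the claim.

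By Lemma~\ref{lem:NFOH}, $E$ contains a Cauchy surface of $M$. Being a future set, $E$ is itself a connected causal spacetime with the NFOH.

\textbf{Claim 2.} \textit{There are $a\in E$ and a future null vector $e$ at $a$ such that $\gamma_e$ is defined and achronal on $[0,\pi]$.}

As we just saw, $(\phi_k)$ has a limit whose first entry lies in $I^+(p)$. By Lemma~\ref{lem:directions}, this limit has a contracting or an expanding vector $v$. Consider the corresponding staircase. If a point of a horizontal step lies in $I_v\times I_{v'}$, then so does the right endpoint of that step, since otherwise Lemma~\ref{lem:slide}(ii) would give a future ray. The same holds for vertical steps and their upper endpoints.

Starting at the origin, we conclude by induction that the whole part of the staircase in the positive quadrant lies in $I_v\times I_{v'}$. So $\gamma_v$ is defined and achronal on some $[\theta,\theta+\pi]$ with $\theta\geq0$. Take $a=\gamma_v(\theta)$ and $e=\dot\gamma_v(\theta)$. By \eqref{eq:angle}, $\gamma_e(\pi)=\gamma_v(\theta+\pi)$.

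\textbf{Claim 3.} \textit{The Cauchy surfaces of $E$ are homeomorphic to $\bS^n$.}

We use a refocusing argument, in the spirit of Rossi Salvemini \cite{Ros}. Put $b=\gamma_e(\pi)$, so that $a\not\ll b$. In the sphere $\bS^{n-1}$ of unit future null vectors at $a$, let $\mathcal O$ be the set of those $v$ with $\pi\in I_v$ and $\gamma_v(\pi)=b$. It is non-empty. For $v\in\mathcal O$, the segment $\gamma_v([0,\pi])$ is achronal.

The set $\mathcal O$ is closed. Indeed, for $v$ in its closure, $\gamma_v$ is achronal on $[0,\pi)\cap I_v$. There are no future rays, so $\pi\in I_v$, and $\gamma_v(\pi)=b$ by continuity.

It is also open. Let $v\in\mathcal O$, and let $\tilde v$ be close to $v$. The connection $\nabla$ is flat on $E$, so in a parallel frame of $\cT$ near $b$, the vectors $P_{\tilde v}^\pi X_a$ and $P^\pi_vX_a$ agree. By \eqref{eq:angle}, the lines $\R X$ at $\gamma_{\tilde v}(\pi)$ and at $b$ then agree in this frame. By \eqref{eq:conn}, $z\mapsto\R X_z$ is an immersion into projective space. Hence $\gamma_{\tilde v}(\pi)=b$.

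Since $n\geq2$, we get $\mathcal O=\bS^{n-1}$. So $(v,\theta)\mapsto\gamma_v(\theta)$, for $\theta\in[0,\pi]$, defines a continuous map from the suspension $\bS^n$ to $E$. Its image lies in $J^+(a)\cap J^-(b)$, and is achronal because $a\not\ll b$. The map is injective: a crossing of two different segments would give a broken null geodesic from $a$ to $b$, and hence $a\ll b$. Projecting along timelike curves, we obtain a continuous injection of $\bS^n$ into a connected Cauchy surface of $E$. By invariance of domain, it is a homeomorphism.

\textbf{End of proof.} Now $E$ is simply connected and conformally flat. It therefore has a developing map $\mathcal D\colon E\to\hEins$, a conformal local diffeomorphism that we may take to preserve time orientation. Split $E=\R\times\Sigma$ using a Cauchy temporal function of $E$. On each slice $\{s\}\times\Sigma$, the composition of $\mathcal D$ with the projection to $\bS^n$ is a local diffeomorphism. By compactness it is a covering, hence a diffeomorphism. So $\mathcal D$ embeds the slice as the graph of a function $\sigma_s\colon\bS^n\to\R$, with $|d\sigma_s|<1$.

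The curves $\R\times\{x\}$ are timelike, so $\partial_s\sigma_s>0$, and $\mathcal D$ is injective. By Lemma~\ref{lem:NFOH}, for each $s$ there is $s'>s$ such that the whole slice at $s$ precedes the whole slice at $s'$. Then $\sigma_{s'}(x)>\sigma_s(-x)+\pi$ for all $x\in\bS^n$. Thus $\sigma_s\to+\infty$ uniformly as $s\to+\infty$, and $\mathcal D(E)=\{(t,x)\mid t>\inf_s\sigma_s(x)\}$ is a future set. Under the NOH, we have $E=M$, and the dual argument gives $\mathcal D(M)=\hEins$.

Finally, by Liouville's theorem, each $\mathcal D\circ\phi\circ\mathcal D^{-1}$ with $\phi\in\Conf(M,g)$ extends uniquely to an element of $\Conf(\hEins)$. This defines a homomorphism. It is injective, because a conformal transformation is determined by its restriction to an open set.
\end{proof}

\end{document}
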